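\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathbb I}
\newcommand{\W}{\mathbb W}
\newcommand{\bA}{\mathbb A}
\newcommand{\nn}{\mathbf n}
\newcommand{\kk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Discrete solutions of the full Euler system:\\ density of global wild data and sharp reachability}
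\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the full Euler system of gas dynamics on a torus or a smooth bounded domain. We prove that a dense set of initial data $(\rho_0,m_0,s_0)$ gives rise to a continuum of global entropy solutions. These solutions take their values in one finite set, conserve energy locally, are strongly continuous in time, and have strictly ordered entropies at every positive time. We also show that one state can be approximately steered to another by finite-valued solutions if and only if the conserved quantities agree and the total entropy does not decrease. Finite-valued solutions can reach thermodynamic equilibrium in finite time, and on the torus they are strongly dense among all bounded, vacuum-free entropy solutions.
\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $d\ge2$, $1<\gamma\le1+2/d$ and $c_v=1/(\gamma-1)$. We study
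\begin{gather}
\partial_t\rho+\Div(\rho u)=0,\quad
\partial_t(\rho u)+\Div(\rho u\otimes u+p\Id)=0,\quad
\partial_tE+\Div((E+p)u)=0,\label{euler}\\
\partial_t(\rho s)+\Div(\rho su)\ge0,\label{entropy}
\end{gather}
where
\[
E=\tfrac12\rho|u|^2+c_vp,\qquad p=(\rho\,\theta(s))^\gamma .
\]
Here $\theta$ is smooth and $\theta,\theta',\theta''>0$. This is the general thermodynamically stable polytropic gas. The ideal gas has $\theta(s)=e^{s/(\gamma c_v)}$. Unless stated otherwise, $\Omega$ is $\T^d=\R^d/\mathbb Z^d$ or a bounded domain with $C^\infty$ boundary and outer normal $\nn$.

Let $I=[0,T]$ or $[0,\infty)$. A balance law $\partial_ta+\Div b=r$ on $I\times\Omega$ always includes its initial and boundary conditions. It means that
\begin{equation}\label{weak}
\Big[\int_\Omega a\varphi\,dx\Big]_0^t=\int_0^t\!\!\int_\Omega(a\,\partial_t\varphi+b\cdot\nabla\varphi+r\varphi)
\end{equation}
for all $\varphi\in C^1(I\times\overline\Omega)$ and a.e.\ $t$. Momentum equations are tested with fields satisfying $\varphi\cdot\nn=0$, and inequalities with $\varphi\ge0$.

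A \emph{state} is a measurable map $A=(\rho,u,s)$ from $\Omega$ into a compact subset of $(0,\infty)\times\R^d\times\R$. States converge \emph{boundedly} if they converge in $L^1$ and take values in one such compact set. An \emph{admissible solution} is a solution $U=(\rho,u,s)$ of \eqref{euler}--\eqref{entropy} with values in such a compact set, as in \cite[Definition 2.1]{AF}. It is \emph{discrete} if it takes finitely many values. It is \emph{continuous} if $U\in C(I;L^q(\Omega))$ for all $q<\infty$.

Let $\cR$ be the space of infinitesimal rigid motions tangent to $\partial\Omega$. On the torus it consists of the constant fields. In a bounded domain without continuous rotational symmetry, $\cR=\{0\}$. The total mass, momenta, energy and entropy of a state are
\[
\cM=\int\rho,\qquad \cJ=\Big(\int\rho u\cdot\kk\Big)_{\kk\in\cR},\qquad \cE=\int E,\qquad\cS=\int\rho s .
\]

\subsection{Previous results}

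Initial data with infinitely many admissible solutions are called \emph{wild}. Their existence goes back to De Lellis and Sz\'ekelyhidi \cite{DS}. Discrete solutions of the isentropic system were constructed by Luo, Xie and Xin \cite{LXX}. For the full system, the best results known to us are of two kinds.

\emph{Global solutions with an uncontrolled initial momentum.} Building on \cite{FKKM,LXX}, Abbatiello and Feireisl \cite[Theorem 2.3]{AF} treat bounded domains, $d=2,3$ and $\gamma\le5/3$. For a dense set of pairs $(\rho_0,s_0)$ they find \emph{some} momentum $m_0$ which produces a family of discrete admissible solutions with ordered total entropies. The density is independent of time, and the data obey the constraint $\frac12\rho_0|u_0|^2+\frac d2p_0=\text{const}$. For monoatomic gases, the same ansatz gives prescribed terminal entropies \cite{AF} and prescribed total entropy profiles \cite{CFKM}.

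\emph{Dense data with local solutions.} Chiodaroli and Feireisl \cite{CF} proved that wild data are dense in the whole phase space on $\T^2$. Their solutions exist on a time interval that depends on the datum.

For the \emph{isentropic} system on the torus, density of data with infinitely many global solutions was proved by Chen, Vasseur and Yu \cite{CVY} with the total energy inequality, and by Boutros and Markfelder \cite{BM} with the local one. These results involve no entropy variable, no walls and no finite-state property. For the incompressible equations on the torus, Demmel and Wiedemann \cite{DW} obtain solutions satisfying the total energy inequality for every datum. They point out the difficulty of regularising measure-valued subsolutions near a wall.

\subsection{New results}

\begin{theorem}[Global wild data are dense]\label{T1}
Every state $A$ is the bounded limit of states $A_n$, each of which is the initial datum of a family $(U^\lambda)_{0\le\lambda\le1}$ of admissible solutions on $[0,\infty)\times\Omega$ with the following properties.
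\begin{enumerate}
\item[(i)] The values of $U^\lambda(t)$ lie in a finite set independent of $\lambda$ and of $t\in[0,\infty)$.
\item[(ii)] Each $U^\lambda$ is continuous.
\item[(iii)] $\cS(U^\lambda(t))$ is strictly increasing in $t$. For every $t>0$ it is strictly increasing in $\lambda$.
\item[(iv)] $\partial_t(\rho\,\Xi(s))+\Div(\rho\,\Xi(s)u)\ge0$ for every nondecreasing function $\Xi$.
\end{enumerate}
In particular, such data $(\rho_0,\rho_0u_0,s_0)$ are dense in $L^q(\Omega;[0,\infty)\times\R^d\times\R)$ for all $1\le q<\infty$.
\end{theorem}

Thus the initial momentum in \cite{AF} can be prescribed up to an arbitrarily small error, and the density theorem of \cite{CF} becomes global in time. One cannot expect the conclusion for all data, because of weak--strong uniqueness.

The next result prescribes the entire terminal state as well.

\begin{theorem}[Reachability]\label{T2}
For two states $A,B$ the following are equivalent.
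\begin{enumerate}
\item[(a)] $\cM(A)=\cM(B)$, $\cJ(A)=\cJ(B)$, $\cE(A)=\cE(B)$ and $\cS(A)\le\cS(B)$.
\item[(b)] There are continuous discrete admissible solutions $U_n$ on $[0,\infty)\times\Omega$ and times $T_n>0$ such that $U_n(0)\to A$ and $U_n(T_n)\to B$ boundedly.
\end{enumerate}
If (a) holds, each $T_n$ may be chosen to be any sufficiently large number.
\end{theorem}

\begin{theorem}[Equilibrium in finite time]\label{T3}
Let $A$ be a state, and assume $\Omega=\T^d$ or $\cJ(A)=0$. There are discrete admissible solutions $U_n$ on $[0,\infty)\times\Omega$ and times $T_n$ such that $U_n(0)\to A$ boundedly, $U_n$ is continuous on $[0,T_n)$, and $U_n$ is constant on $[T_n,\infty)\times\Omega$.
\end{theorem}

\begin{theorem}[Density among solutions]\label{T4}
Let $U$ be any admissible solution on $[0,T']\times\T^d$ and let $T<T'$. Then $U$ is the limit in $L^2((0,T)\times\T^d)$ of continuous discrete admissible solutions.
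\end{theorem}

Theorems \ref{T1}--\ref{T3} use smoothness of the boundary, which \cite{AF} does not need. Without it we still obtain a stronger form of \cite[Theorem 2.3]{AF}. Tangency of test fields is then understood weakly, as in \cite[Remark 2.2]{AF}, and we use only that it implies $\int_\Omega\Div\varphi=0$.

\begin{theorem}[Arbitrary domains]\label{T5}
In an arbitrary bounded domain, Theorem \ref{T1} holds with properties (i)--(iii) if the convergence $A_n\to A$ is required only of the density and the entropy.
\end{theorem}

\subsection{Method}

As in \cite{SW,BM}, we mollify a measure-valued flow. For the full system this destroys the relation between the entropy flux and the velocity. We therefore treat the gas as a mixture of finitely many species, one for each entropy level. The species have \emph{different velocities and a common pressure}. The resulting constraint is convex, and any two gas states of equal pressure are joined by a contact discontinuity. This permits convex integration directly on volume fractions (Sections 2 and 3).

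Section 4 makes the pressure finite-valued while keeping every conservation law exact. Section 5 handles the wall. We solve in a slightly smaller domain whose wall can push but not pull, and transmit the wall force to $\partial\Omega$ by nonnegative stresses of small energy.

Several ideas are borrowed. Localised plane waves and the construction of wild data by perturbations concentrating at $t=0$ come from \cite{DS}. The energy flux is treated as an unknown as in \cite{GK,M24,BM}. Mixing of different densities appears in \cite{GKS}, and the use of pairwise compatible states in \cite{M21}. The potential in Section 3 is of the type in \cite{R}.

\section{Subsolutions}

Fix \emph{levels} $s_1<\dots<s_J$ with $J\ge3$, and put $\theta_j=\theta(s_j)$. Since $\theta$ is strictly convex, there are $c,c'\in\R^J$ with
\begin{equation}\label{cc}
\sum c_j=\sum\theta_jc_j=0,\quad\sum s_jc_j=1,\qquad\qquad\sum c_j'=0,\quad\sum\theta_jc'_j=1 .
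\end{equation}
Let $\W$ be the space of tuples $w=((\rho_j),(m_j),P,F)$ with $\rho_j\in\R$, $m_j,F\in\R^d$ and $P$ a symmetric matrix. Put $\kappa=c_v-d/2$. Our assumption on $\gamma$ says that $\kappa\ge0$. Define
\begin{gather*}
\rho=\sum\rho_j,\qquad m=\sum m_j,\qquad Z=\sum\theta_j\rho_j,\\
E=\tfrac12\tr P+\kappa Z^\gamma,\qquad R=P-\sum_j\frac{m_j\otimes m_j}{\rho_j}-Z^\gamma\Id .
\end{gather*}
The set
\[
\cO=\{w:\ \rho_j>0\text{ for all }j,\ R\text{ positive definite}\}
\]
is open and convex, since $R$ is concave in the matrix order. It places no restriction on $F$. On $\overline\cO$ the function $E$ is convex and $E\ge c_vZ^\gamma$. We consider the system
\begin{equation}\label{lin}
\partial_t\rho_j+\Div m_j=r_j,\qquad\partial_tm+\Div P=0,\qquad\partial_tE+\Div F=0,
\end{equation}
where the \emph{sources} $r_j$ are smooth and satisfy $\sum r_j=0$.

For $Z>0$ and $i=(j,v)\in\{1,\dots,J\}\times\R^d$, let $\varrho=Z/\theta_j$. The gas state $U=(\varrho,v,s_j)$ has pressure $Z^\gamma$. Define its lift $W(U)=W_Z(i)\in\W$ by
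\[
\rho_k=\varrho\,\delta_{jk},\quad m_k=\varrho v\,\delta_{jk},\quad P=\varrho v\otimes v+Z^\gamma\Id,\quad F=\big(\tfrac12\varrho|v|^2+(c_v+1)Z^\gamma\big)v .
\]
If $U(t,x)$ has entropy in $\{s_j\}$ and $W(U)$ solves \eqref{lin}, then $U$ solves \eqref{euler}. Moreover, for every function $\Xi$,
\begin{equation}\label{prod}
\partial_t(\rho\,\Xi(s))+\Div(\rho\,\Xi(s)u)=\sum_j\Xi(s_j)r_j .
\end{equation}

A \emph{subsolution} is a solution of \eqref{lin} with values in a compact subset of $\cO$. It is \emph{smooth} if it is $C^\infty$ with all derivatives bounded. It is a \emph{step subsolution} if $Z$ takes finitely many values and $w$ is continuous on a relatively open set $G\subset I\times\Omega$ all of whose time slices have full measure. In that case $Z$ is locally constant on $G$, and $w\in C(I;L^2)$ by dominated convergence.

For $w\in\cO$ put $u_j=m_j/\rho_j$ and
\begin{align*}
K&=F-\sum_j\Big(\tfrac12\rho_j|u_j|^2+(c_v+1)Z^{\gamma-1}\theta_j\rho_j\Big)u_j-\big(\tfrac12(\tr R)\Id+R\big)\frac m\rho,\\
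\beta(w)&=\max_j|u_j|+2\sqrt{\tr R/\rho}+2|K|/\lambda_{\min}(R).
\end{align*}
The function $\beta$ is continuous on $\cO$.

\begin{lemma}\label{hull}
Every $w\in\cO$ is a finite convex combination of points $W_{Z(w)}(j,v)$ with $|v|\le\beta(w)$.
\end{lemma}

\begin{proof}
Let $\mu=\lambda_{\min}(R)$ and write $K=|K|e$ with $|e|=1$. Choose $a,b>0$ with $ab=\mu/\rho$ and $a-b=2|K|/\mu$. The centred random variable $X$ with values $a,-b$ has $\mathbb EX^2=\mu/\rho$ and $\mathbb EX^3=2|K|/\rho$.

Let $(\mu_l,e_l)$ be orthonormal eigenpairs of $(R-\mu e\otimes e)/\rho\ge0$. Put $Y=Xe+\sum_l\pm\sqrt{\mu_l}\,e_l$, with independent fair signs. Then
\[
\mathbb EY=0,\qquad\rho\,\mathbb E\,Y\otimes Y=R,\qquad\tfrac12\rho\,\mathbb E|Y|^2Y=K,\qquad|Y|\le2\sqrt{\tr R/\rho}+2|K|/\mu .
\]
Independently, pick $j$ with probability $\theta_j\rho_j/Z$. Expanding the moments gives $\mathbb E\,W_Z(j,u_j+Y)=w$.
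\end{proof}

Let $\W_0=\{w:Z(w)=0\}$ and $\cI_0=\{1,\dots,J\}\times\{0,1,2,3\}^d$. The points $W_Z(i)$, $i\in\cI_0$, affinely span the hyperplane $\{Z(w)=Z\}$. Indeed, suppose an affine function vanishes on them. Its value at $W_Z(j,v)$ is a polynomial of degree at most three in $v$, and hence vanishes identically. The cubic, quadratic and linear terms show in turn that the coefficients of $F$, $P$ and $m_j$ are zero. The constant terms then show that the function is a multiple of $Z(w)-Z$.

Consequently there is a linear map $L_Z:\W_0\to\R^{\cI_0}$ with
\[
\sum_i(L_Zw)_i=0,\qquad\sum_i(L_Zw)_i\,W_Z(i)=w .
\]

\begin{lemma}\label{select}
Let $C\subset\cO$ be a compact set on which $Z$ takes finitely many values. There are a finite set $\cI\supset\cI_0$ and a continuous map $f$ from $C$ to the probability simplex $\Delta\subset\R^{\cI}$ such that:
\begin{itemize}
\item $\sum_if_i(w)W_{Z(w)}(i)=w$;
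\item $f_i(w)>0$ for $i\in\cI_0$;
\item $f_{(j,v)}(w)=0$ if $|v|>\beta(w)+3\sqrt d$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $w_0\in C$, and let $w_c$ be the barycentre of the points $W_{Z(w_0)}(i)$, $i\in\cI_0$. For small $\ep>0$ write $w_0=(1-\ep)w'+\ep w_c$, where $w'\in\cO$ and $\beta(w')<\beta(w_0)+1$. Lemma \ref{hull}, applied to $w'$, gives weights $f^0$ for $w_0$ that are positive on $\cI_0$. For $w\in C$ near $w_0$, the weights $f^0+L_{Z(w_0)}(w-w_0)$ have all three properties. These properties are convex in $f$, so a finite partition of unity completes the proof.
\end{proof}

\section{Convex integration with finitely many states}

In this section $\Omega$ may be any bounded domain. In the periodic case we shrink $G$ so that $G\subset I\times(0,1)^d$, and work in the cube.

\begin{proposition}\label{CI}
Let $w$ be a step subsolution with sources $r_j$, and let $\ep>0$.
\begin{enumerate}
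\item[(a)] There is a continuous finite-valued $U$ such that $W(U)$ solves \eqref{lin} with the same sources and, for every $t\in I$,
\[
\rho\,\theta(s)=Z(w),\qquad|u|\le\beta(w)+3\sqrt d,\qquad\|W(U(t))-w(t)\|_{H^{-1}}\le\ep .
\]
\item[(b)] Let $I=[0,\infty)$ and let $b$ be positive and continuous on $(0,\infty)$. Then $U=U^0$ belongs to a family $(U^\lambda)_{0\le\lambda\le1}$ of continuous maps with a common initial value and values in a common finite set, such that $W(U^\lambda)$ solves \eqref{lin} with sources $r_j+\lambda c_j\partial_t\phi$. Here $\phi\ge0$ is smooth, $\phi(0)=0$, and for $t>0$ we have $\int_\Omega\phi(t)>0$ and $|\partial_t\phi|\le b(t)$.
\item[(c)] Let $I=[0,T]$. One can instead obtain $U$ satisfying (a) on $[0,T)$, such that the identities \eqref{weak} also hold at $t=T$ with $w(T)$ as terminal value.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{select} to the closure of the range of $w$, and let $M=|\cI|$. For $f:I\times\Omega\to\R^\cI$ write $W[f]=\sum_if_iW_{Z(w)}(i)$. We obtain weights $f^0$ with $W[f^0]=w$.

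For relatively open $O\subset I$ let $G_O=G\cap(O\times\Omega)$. Call $f:I\times\Omega\to\Delta$ \emph{good on $O$} if $f\in C(I;L^2)$, $f$ is continuous on $G_O$, and $f_i>0$ on $G_O$ for $i\in\cI_0$. Thus $f^0$ is good on $I$. Set
\[
\cD(f(t))=\int_\Omega(1-|f(t)|^2)\,dx .
\]
This vanishes exactly when $f(t)$ is a.e.\ a vertex $e_i$ of $\Delta$.

\medskip\noindent\emph{Step 1: localised waves.}
For $\zeta=(\tau,\xi)\in\R^{1+d}$ define a linear map on $\W_0$ by
\[
\bA(\zeta)w=\big((\tau\rho_j+m_j\cdot\xi)_j,\ \tau m+P\xi,\ \tfrac\tau2\tr P+F\cdot\xi\big).
\]
Adding a $\W_0$-valued solution of $\bA(\partial)w'=0$ in $C_c^\infty(G)$ preserves \eqref{lin}, because it does not change $Z$.

If $\xi\ne0$, then $\bA(\zeta)$ is onto: take $\rho_j=0$ and choose $m_j$, $P$, $F$ in this order. The polynomial
\[
\mathcal P(\zeta)=\det(\bA\bA^*)\,\mathrm{Id}-\bA^*\operatorname{adj}(\bA\bA^*)\bA
\]
is homogeneous of even degree and satisfies $\bA\mathcal P=0$. For $\xi\neq0$ it acts on $\ker\bA(\zeta)$ as a nonzero scalar.

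For each pair of distinct indices $i=(j,v)$, $i'=(j',v')$ choose $\xi\ne0$ orthogonal to $v-v'$, and set $\zeta_{ii'}=(-\xi\cdot v,\xi)$. Choose the lengths $|\xi|$ to be different for different unordered pairs. Direct substitution shows that
\[
\bar w=W_Z(i)-W_Z(i')\in\ker\bA(\zeta_{ii'}).
\]
Let $a\in C_c^\infty(G)$ and $y=(t,x)$, and recall that $\bar w$ is locally constant on $G$. A suitable multiple of $\mathcal P(\partial)[a\cos(N\zeta_{ii'}\cdot y)\bar w]$ solves $\bA(\partial)w'=0$ and equals $a\cos(N\zeta_{ii'}\cdot y)\bar w+O(1/N)$. Applying $L_Z$ to the error, we write this solution as $W[g]$, where
\begin{equation}\label{wave}
g=a\cos(N\zeta_{ii'}\cdot y)(e_i-e_{i'})+O(1/N).
\end{equation}
The remainder is supported in $\operatorname{supp}a$, has components only in $\cI_0$, and has sum zero.

\medskip\noindent\emph{Step 2: one perturbation.}
Let $f$ be good on $O$, let $I'\subset O$ be compact, and let $\eta>0$. By compactness of $I'$ there is a compact set $C\subset G_O$ whose slices satisfy $|\Omega\setminus C_t|<\eta$ for all $t\in I'$. For each unordered pair choose $a_{ii'}\in C_c^\infty(G_O)$ with
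\[
0\le a_{ii'}\le\tfrac12f_if_{i'},\qquad a_{ii'}\ge\tfrac12f_if_{i'}-\eta\ \text{ on }C .
\]
Let $g_N$ be the sum of the corresponding waves \eqref{wave}.

The leading terms change $f_i$ by at most $f_i/2$. The weights $f_i$ with $i\in\cI_0$ are bounded below on the supports. Hence $f+g_N$ is good on $O$ for large $N$, and vanishing weights remain zero.

The Riemann--Lebesgue lemma holds uniformly on compact subsets of $L^1$. Therefore, uniformly in $t$,
\[
\langle g_N(t),\psi(t)\rangle_{L^2}\to0\ \text{ for }\psi\in C(I;L^2),\qquad
\|W[g_N](t)\|_{H^{-1}}\to0,\qquad
\|g_N(t)\|_{L^2}^2\to\sum_{\{i,i'\}}\int a_{ii'}^2 .
\]
In the last limit the cross terms vanish because the lengths $|\xi|$ differ. Since $\sum_{\{i,i'\}}f_if_{i'}=\frac12(1-|f|^2)$, the Cauchy--Schwarz inequality bounds that limit below on $I'$ by
\[
c_*\cD(f(t))^2-O(\eta),\qquad c_*=(8M^2|\Omega|)^{-1}.
\]

\medskip\noindent\emph{Step 3: iteration.}
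Let $I_n\subset O_n$, with $I_n$ compact and nondecreasing, and $O_n$ relatively open and nonincreasing. Start from weights $f^1$ that are good on $O_1$. By Step 2 we can choose $f^{n+1}=f^n+g^n$, with $g^n$ supported in $G_{O_n}$, such that
\begin{gather*}
|\langle g^n(t),f^k(t)\rangle|\le2^{-n}\quad(1\le k\le n),\qquad\|W[g^n](t)\|_{H^{-1}}\le2^{-n-1}\ep\qquad\text{for }t\in I,\\
\|g^n(t)\|_{L^2}^2\ge c_*\cD_n(t)^2-2^{-n}\qquad\text{for }t\in I_n,
\end{gather*}
where $\cD_n(t)=\cD(f^n(t))$. On $I_n$ we have $\cD_{n+1}\le\cD_n-c_*\cD_n^2+3\cdot2^{-n}$. Hence $\cD_n(t)\to0$ for all $t\in\bigcup I_n$. For $n'>n$ and every $t\in I$,
\begin{equation}\label{cauchy}
\|f^{n'}(t)-f^n(t)\|^2_{L^2}=\cD_n-\cD_{n'}-2\sum_{k=n}^{n'-1}\langle g^k,f^n\rangle\le\cD_n(t)+2^{2-n}.
\end{equation}
So wherever $\cD_n(t)\to0$, the weights $f^n(t)$ converge in $L^2$ to a vertex-valued map. Since $f^n$ and $\cD_n$ are continuous in $t$, \eqref{cauchy} also shows that the limit is $L^2$-continuous at every such time.

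\medskip\noindent\emph{Step 4: conclusion.}
First run Step 3 from $f^0$, with $I_n=\{0\}$ and $O_n=I\cap[0,2^{-n})$. The sum of the perturbations is locally finite for $t>0$. The limit $f^*$ is therefore good on $O=I\setminus\{0\}$, and $\cD(f^*(0))=0$.

Now run Step 3 from $f^*$, with $O_n=O$ and $I_n=I\cap[1/n,n]$. The limit $f$ lies in $C(I;L^2)$, is vertex-valued at every time, and satisfies $f(0)=f^*(0)$. Thus $W[f]=W(U)$ for a continuous finite-valued $U$. The identities \eqref{weak} pass to the limit by dominated convergence. The bound on $u$ follows from Lemma \ref{select}, because vanishing weights remain zero. This proves (a).

For (c), use $O_n=(0,T)$ and compact sets $I_n$ exhausting $(0,T)$ in the second run, and $O_n=[0,2^{-n}T)$ in the first. Every iterate then has terminal value $w(T)$.

For (b), let $(\phi_k)$ be a locally finite smooth partition of unity on $G_O$ with compact supports. Put $\phi=\sum\ep_k\phi_k$. If the numbers $\ep_k>0$ decrease fast enough, then $\phi$ has the stated properties and
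\[
f^*+\lambda\phi\,L_Z(c,0,0,0)
\]
is good on $O$ for $0\le\lambda\le1$. By \eqref{cc}, the added term changes \eqref{lin} only through the sources, by $\lambda c_j\partial_t\phi$. Perform the second run from these weights.
\end{proof}

\section{Making the pressure finite-valued}

We use two standard solution operators. Boundary conditions are omitted on the torus.
\begin{itemize}
\item For $g$ with zero mean, let $\cB g=\nabla\psi$, where $\Delta\psi=g$ and $\partial_\nn\psi=0$.
\item For $\mathbf f$ orthogonal to $\cR$ in $L^2$, let $\cT\mathbf f=\nabla v+\nabla v^T$, where $\Div\cT\mathbf f=\mathbf f$, $v\cdot\nn=0$, and $(\cT\mathbf f)\nn$ is parallel to $\nn$. This problem is solvable by Korn's inequality.
\end{itemize}
Both operators are bounded from $W^{k,2d}$ to $W^{k+1,2d}$ for all $k\ge0$ \cite{ADN}. In particular they are bounded from $L^{2d}$ to $C(\overline\Omega)$. Boundedness of the Helmholtz projection \cite{FM} gives $\|\cB\Div v\|_{L^{2d}}\le C\|v\|_{L^{2d}}$ for smooth $v$ with $v\cdot\nn=0$. Finally, $\cB g\perp\cR$, since elements of $\cR$ are tangent and divergence free.

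\begin{lemma}\label{quant}
Every smooth subsolution $w$ is a uniform limit of step subsolutions $\tilde w$ with the same sources. If $I=[0,T]$ and $w$ is constant on $[T-1,T]\times\Omega$, one can also require $\tilde w(T)=w(T)$.
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$. By Sard's theorem, the critical values of the projection $x\mapsto x'$ on $\partial\Omega$ form a compact null set $\mathcal N$. For small $\delta>0$, the set
\[
\Omega^\delta=\{x\in\Omega:\ x_1\notin\delta\mathbb Z,\ x'\notin\mathcal N\}
\]
is open and has full measure. On the torus, use $(0,1)^d$ and $\mathcal N=\emptyset$.

Each $x\in\Omega^\delta$ lies in a maximal segment $(\ell_-,\ell_+)\times\{x'\}\subset\Omega^\delta$, of length $\ell\le\delta$. By transversality, $\ell_\pm$ are continuous on $\Omega^\delta$. Let $\langle\cdot\rangle$ denote the average over this segment, and put
\[
y=(x_1-\ell_-)/\ell\in(0,1),\qquad z=\langle Z\rangle/\delta .
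\]

Let $\sigma_0(z)=\min\{1,(z+1)_+\}$. Let $\sigma$ be its convolution with an even smooth probability density supported in $[-1,1]$. Then $\sigma$ is nondecreasing, vanishes on $(-\infty,-2]$, equals $1$ on $[1,\infty)$, and satisfies $\sum_{k\ge1}\sigma(z-k)=z$ for $z\ge1$. Define
\[
y_k=\sigma(z-k),\qquad\tilde Z=\delta\sum_{k\ge1}\mathbf 1_{\{y<y_k\}},\qquad G=\{(t,x)\in I\times\Omega^\delta:\ y\ne y_k\text{ for all }k\}.
\]
The set $G$ is relatively open and its time slices have full measure. The function $\tilde Z$ takes finitely many values and is locally constant on $G$. Moreover $\tilde Z=Z+O(\delta)$ and $\langle\tilde Z\rangle=\langle Z\rangle$.

For $\alpha\in\{1,\gamma\}$ put
\[
\mu_\alpha=\langle\tilde Z^\alpha-Z^\alpha\rangle,\qquad\Psi_\alpha=\int_{\ell_-}^{x_1}(\tilde Z^\alpha-Z^\alpha-\mu_\alpha)\,dx_1 .
\]
Thus $\mu_1=0$ and $\mu_\gamma=O(\delta)$. Let $d_k=(k\delta)^\alpha-((k-1)\delta)^\alpha$. Since $y_k$ is nonincreasing in $k$, we have $\tilde Z^\alpha=\sum d_k\mathbf 1_{\{y<y_k\}}$. Using $\sum_k\sigma'(z-k)=1$, we obtain
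\[
\partial_t\langle\tilde Z^\alpha\rangle=\sum_k\frac{d_k}\delta\,\sigma'(z-k)\langle\partial_tZ\rangle=\partial_tZ^\alpha+O(\delta).
\]
Hence $\partial_t\mu_\gamma=O(\delta)$. Similarly, $\Psi_\alpha$ is Lipschitz in $t$, and
\[
\partial_t\Psi_\alpha=\ell\sum_kd_k\,\partial_ty_k\,(\mathbf 1_{\{y>y_k\}}-y)-\int_{\ell_-}^{x_1}\partial_t(Z^\alpha-\langle Z^\alpha\rangle)\,dx_1=O(\delta).
\]
This derivative is continuous on $G$. Since $\Psi_\alpha$ vanishes at both ends of every segment, the law $\partial_t(\partial_1\Psi_\alpha)+\Div(-\partial_t\Psi_\alpha\,e_1)=0$ holds in the sense of \eqref{weak}.

Let $\bar\mu(t)$ be the spatial mean of $\mu_\gamma$, and set
\begin{align*}
\tilde\rho_j&=\rho_j+c'_j(\tilde Z-Z),&\tilde m_j&=m_j-c'_j\,\partial_t\Psi_1\,e_1,\\
\tilde P&=P-\tfrac{2\kappa}d\bar\mu\,\Id,&\tilde F&=F-\kappa\,\partial_t\Psi_\gamma\,e_1-\kappa\,\cB\,\partial_t(\mu_\gamma-\bar\mu).
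\end{align*}
By \eqref{cc}, $Z(\tilde w)=\tilde Z$ and $\tilde m=m$. Also
\[
E(\tilde w)=E(w)+\kappa(\partial_1\Psi_\gamma+\mu_\gamma-\bar\mu).
\]
So $\tilde w$ solves \eqref{lin} with the same sources. It is continuous on $G$, because $\partial_t\mu_\gamma\in C(I;L^{2d})$. Finally $\tilde w-w=O(\delta)$, so $\tilde w$ is a step subsolution for small $\delta$.

For the last assertion take $\delta=Z(T)/k_0$ with a large integer $k_0$. Replace $y_k$ by
\[
(1-\chi(t))\sigma(z-k)+\chi(t)\sigma_0(k_0-k),
\]
where $0\le\chi\le1$ is smooth, vanishes for $t\le T-1$, and equals $1$ near $T$. These numbers are still nonincreasing in $k$ and sum to $z$. At most three of them are changed, so the estimates persist. Near $T$ we have $\tilde Z=Z$, and hence $\tilde w=w$.
\end{proof}

For a state $A=(\rho^A,u^A,s^A)$ and a bounded map $w:\Omega\to\overline\cO$, define
\[
\Gamma(w|A)=\int_\Omega\Big(\tr P-dZ^\gamma-2m\cdot u^A+\rho|u^A|^2+\sum_j\rho_j|s_j-s^A|+|Z-\rho^A\theta(s^A)|\Big).
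\]
For fixed $Z$ this is affine in $w$. On lifts it measures the strong distance to $A$:
\begin{equation}\label{Gam}
\Gamma(W(U)|A)=\int_\Omega\Big(\rho|u-u^A|^2+\rho|s-s^A|+|\rho\theta(s)-\rho^A\theta(s^A)|\Big).
\end{equation}

\begin{corollary}\label{real}
Let $w$ be a smooth subsolution. There are continuous finite-valued maps $U_k=(\rho^k,u^k,s^k)$, with entropies in $\{s_j\}$, which solve \eqref{euler} and \eqref{prod} with the sources of $w$, and such that:
\begin{itemize}
\item $\rho^k\theta(s^k)\to Z(w)$ uniformly, and $|u^k|\le\beta(w)+4\sqrt d$ at every time;
\item $\Gamma(W(U_k(t))|A)\to\Gamma(w(t)|A)$ for every $t\in I$ and every state $A$.
\end{itemize}
Each $U_k$ belongs to a family as in Proposition \ref{CI}(b) if $I=[0,\infty)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{quant} and then Proposition \ref{CI}, with errors tending to zero. The maps $W(U_k)$ are uniformly bounded, so $W(U_k(t))\rightharpoonup w(t)$ in $L^2$ for every $t$. Together with the uniform convergence of $Z$, this gives the convergence of $\Gamma$.
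\end{proof}

\section{Global smooth subsolutions}

We first ignore the local energy equation. A \emph{mixture} on a time interval is a smooth map $V=((\rho_j),(m_j),P)$ with bounded derivatives which solves the first two equations of \eqref{lin} and takes values in a compact subset of $\cO$, with $F$ omitted. The boundary conditions say that $m_j\cdot\nn=0$ and that $P\nn$ is parallel to $\nn$. Its total mass and its momenta $\int m\cdot\kk$, $\kk\in\cR$, are constant in time.

A mixture is \emph{inert} if all $r_j=0$. Its \emph{margin} is $\inf\dist(V,\cO^c)$, and its \emph{energy} is $\cE(V)=\sup_t\int E(V(t))$. We will use that $\dist(\cdot,\cO^c)$ is concave on $\overline\cO$.

\begin{lemma}[Energy equation]\label{energy}
Let $V$ be a mixture and $E^*\ge\cE(V)$. Let $F^*$ be a smooth field with bounded derivatives and $F^*\cdot\nn=0$. Add
\[
\frac2{d|\Omega|}\Big(E^*-\int E(V(t))\Big)\Id
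\]
to $P$, and, with the new $E$, set $F=F^*-\cB(\partial_tE+\Div F^*)$. The result is a smooth subsolution with the same sources.
\end{lemma}

\begin{proof}
The added matrix is nonnegative and does not affect the momentum equation. After the addition $\int E=E^*$ at all times, so the argument of $\cB$ has zero mean.
\end{proof}

\begin{lemma}[Gluing]\label{glue}
Let $V^0,V^1$ be inert mixtures with the same total mass and momenta. Let $\bar\rho_j$ be the spatial mean of $\rho^1_j-\rho^0_j$, and let $\chi(t)\in[0,1]$ be smooth with $\chi'$ compactly supported. There are smooth $b_j$ and $Q$, vanishing for $t\notin\operatorname{supp}\chi'$, such that
\[
V=(1-\chi)V^0+\chi V^1+(0,(b_j),Q)
\]
solves the first two equations of \eqref{lin} with $r_j=\chi'\bar\rho_j$. At each time,
\[
\sum_j\|b_j\|_\infty+\|Q\|_\infty\le C(|\chi'|+|\chi''|)\Big(\sum_j\|\rho_j^1-\rho_j^0\|_{L^{2d}}+\|m^1-m^0\|_{L^{2d}}\Big).
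\]
If the right side is uniformly smaller than both margins, then $V$ is a mixture and
\[
\cE(V)\le\max\{\cE(V^0),\cE(V^1)\}+C\|Q\|_\infty .
\]
\end{lemma}

\begin{proof}
Put $b_j=-\chi'\cB(\rho^1_j-\rho_j^0-\bar\rho_j)$ and $b=\sum b_j$. The field $\chi'(m^1-m^0)+\partial_tb$ is orthogonal to $\cR$, so we may put
\[
Q=-\cT\big(\chi'(m^1-m^0)+\partial_tb\big).
\]
The equations follow by substitution. The estimate follows from
\[
\partial_tb=-\chi''\cB(\rho^1-\rho^0)+\chi'\cB\Div(m^1-m^0).
\]
The last assertion follows from the convexity of $\cO$ and of $E$.
\end{proof}

The next proposition continues a local mixture for all time at an arbitrarily small cost in energy.

\begin{proposition}[Extension]\label{ext}
Let $V$ be an inert mixture on $[-3t_0,3t_0]$. Assume that near $\partial\Omega$ it is constant, with $m_j=0$ and $P$ a multiple of $\Id$. For every $E^*>\cE(V)$ there is an inert mixture on $\R$, with energy less than $E^*$, which equals $V$ for $|t|\le t_0$.
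\end{proposition}

\begin{proof}
By the symmetry $(t,m_j)\mapsto(-t,-m_j)$ it suffices to extend forward. We treat a bounded domain. On the torus, take $\Omega_h=\Omega$ below, and omit all wall terms and Step 3.

Fix a constant $\bar V\in\cO$ with zero momenta and scalar stress. Write
\[
V=(1-\ep)V'+\ep\bar V .
\]
Fix $\ep>0$ so small that $V'$ satisfies the same hypotheses as $V$ and
\begin{equation}\label{budget}
(1-\ep)\cE(V')+\ep\cE(\bar V)<E^* .
\end{equation}
Let $D$ be the signed distance to $\partial\Omega$, negative inside. Put $\nn=\nabla D$ in a fixed collar of $\partial\Omega$, and $\Omega_h=\{D<-h\}$. We use small parameters
\[
\tau<t_0,\qquad h=\tau^2,\qquad\delta<h/4,
\]
where $\delta$ is chosen last. Constants $C$ are independent of these parameters and of time.

\medskip\noindent\emph{Step 1: a flow in $\overline{\Omega}_h$ with nonnegative wall pressure.}
Let $t_1=3t_0$ and $u_1=(m'/\rho')(t_1)\in C_c^\infty(\Omega)$. Choose increasing finite-dimensional spaces $X_N\subset C_c^\infty(\R^d;\R^d)$ whose union is dense in $C^1_{\rm loc}$. Let $X_1$ contain $u_1$ and a fixed extension of $\nn$.

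For $0\le t\le t_1$ set $V_N=\mathbf 1_{\Omega_h}V'$, and let $\pi_N$ be the positive constant with $P'=\pi_N\Id$ on $\partial\Omega_h$. For $t>t_1$ we seek $u(t)\in X_N$ with $u(t_1)=u_1$. Let $\Phi_t$ be its flow, and let $\rho_j(t)$ be the push-forward of $\mathbf 1_{\Omega_h}\rho'_j(t_1)$ under $\Phi_t$. Put
\[
V_N=((\rho_j),(\rho_ju),\rho u\otimes u+Z^\gamma\Id),\qquad\pi_N=L\,(u\cdot\nn)_+\ \text{ on }\partial\Omega_h,
\]
where $L>0$. We require, for all $\varphi\in X_N$,
\begin{equation}\label{gal}
\frac d{dt}\int_{\R^d}\Big(\rho+\frac1N\Big)u\cdot\varphi=\int_{\R^d}(\rho u\otimes u+Z^\gamma\Id):\nabla\varphi-\int_{\partial\Omega_h}\pi_N\,\varphi\cdot\nn .
\end{equation}

In Lagrangian coordinates this is a locally Lipschitz ordinary differential equation for $(\Phi,u)\in C^1(\overline\Omega_h)\times X_N$, on the open set $\det\nabla\Phi>0$. The term $1/N$ makes its mass matrix invertible. Since $Z$ solves the continuity equation, $\frac d{dt}\int c_vZ^\gamma=-\int Z^\gamma\Div u$. Hence
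\[
\frac d{dt}\int_{\R^d}\Big(E(V_N)+\frac{|u|^2}{2N}\Big)=-L\int_{\partial\Omega_h}(u\cdot\nn)_+^2 .
\]
It follows that $\|u\|_{C^1}\le C_N$, independently of $L$, and the solution is global. Since $|m'|^2/\rho'\le\sum|m_j'|^2/\rho_j'$, we also have
\begin{equation}\label{galE}
\int E(V_N(t))\le\cE(V')+C/N,\qquad\|u(t)\|_{L^2}\le C\sqrt N .
\end{equation}

For fixed $N$, the dissipation bound and the Lipschitz bound imply that
\[
\int_{t_1}^{t_1+N}\max_{\partial\Omega_h}(u\cdot\nn)_+\,dt\to0\qquad\text{as }L\to\infty .
\]
Comparing with a nearest boundary point, the distance $e(t)=\dist(\Phi_t(x),\Omega_h)$ satisfies $e'\le C_Ne+\max_{\partial\Omega_h}(u\cdot\nn)_+$. By Gronwall's lemma we can choose $L=L_N$ so that $V_N$ is supported within distance $1/N$ of $\Omega_h$ for $t\le t_1+N$.

Mass conservation and \eqref{galE} bound $V_N(t)$ in $L^1$. Testing \eqref{gal} with the extension of $\nn$ therefore gives
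\begin{equation}\label{wall}
\int_t^{t+1}\!\!\int_{\partial\Omega_h}\pi_N\le C .
\end{equation}
A subsequence of $(V_N,\pi_N)$ converges weakly-$*$ as Radon measures, locally in time, to a limit $(V_\infty,\pi)$. Here $V_\infty$ is supported over $\overline\Omega_h$, and $\pi\ge0$ is supported over $\partial\Omega_h$. The densities and the total momentum of $V_N$ do not jump at $t_1$, and $u/N\to0$ by \eqref{galE}. Thus
\begin{equation}\label{limit}
\partial_t\rho_{j,\infty}+\Div m_{j,\infty}=0,\qquad\partial_tm_\infty+\Div P_\infty=-\nn\pi\qquad\text{in }\mathcal D'((0,\infty)\times\R^d).
\end{equation}

\medskip\noindent\emph{Step 2: mollification.}
Let $\omega$ be the product of a nonnegative mollifier in $t$ at scale $\tau$ and a nonnegative radial mollifier in $x$ at scale $\delta$. For $t\ge t_0$ put $V_*=\omega*V_\infty$ and $\pi_*=\omega*\pi$. These functions are supported in $\{D\le-3h/4\}$, and each of their derivatives is bounded uniformly in time.

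Every $V_N$ takes values in the closed convex set $\overline\cO$, which contains $0$. Jensen's inequality, Fatou's lemma, \eqref{galE} and \eqref{wall} give
\[
V_*\in\overline\cO,\qquad\int E(V_*(t))\le\cE(V'),\qquad\int\pi_*(t)\le C/\tau .
\]

The flow of $\kk\in\cR$ consists of isometries of $\Omega$, so $\kk\cdot\nabla D=0$. By \eqref{limit}, $\int m_\infty\cdot\kk$ is constant in time. Radial mollification preserves affine functions. Hence $V_*$ has the same momenta as $V'$.

The continuity equations hold for $V_*$, and
\[
\partial_tm_*+\Div P_*=-\nn\pi_*-\mathbf f,\qquad\mathbf f=\omega*(\nn\pi)-\nn\pi_*,\qquad|\mathbf f|\le C_0\delta\,\pi_* .
\]

\medskip\noindent\emph{Step 3: carrying the force to the wall.}
Solve $\Div(a\nn)=\pi_*$ along normal lines, with $a=0$ on $\{D\le-2h\}$. Then $a$ is smooth and nonnegative. Since $(\nn\cdot\nabla)\nn=0$, the stress $R_1=a\,\nn\otimes\nn\ge0$ satisfies $\Div R_1=\nn\pi_*$. Its traction on $\partial\Omega$ is normal. Since $D=0$ on $\partial\Omega$,
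\[
\int_\Omega\tr R_1=\int_\Omega a\,\nn\cdot\nabla D=-\int_\Omega D\pi_*\le Ch/\tau .
\]

To remove $\mathbf f$ we superpose classical radial stress fields. Let $0\le\zeta\le1$ be smooth, equal to $1$ near $0$, and equal to $0$ on $[h/4,\infty)$. With $\hat y=y/|y|$ put
\[
R_2(x)=\frac d{|S^{d-1}|}\int\big(C_0\delta\,\pi_*(x-y)+\mathbf f(x-y)\cdot\hat y\big)\,\frac{\zeta(|y|)}{|y|^{d-1}}\,\hat y\otimes\hat y\,dy .
\]
This stress is smooth, nonnegative and compactly supported in $\Omega$, and $\int\tr R_2\le C\delta/\tau$. For smooth $g$ on the sphere, integration by parts along rays gives
\[
\Div\Big(g(\hat y)\frac{\zeta(|y|)}{|y|^{d-1}}\hat y\otimes\hat y\Big)=\Big(\int_{S^{d-1}}g(e)\,e\,de\Big)\delta_{y=0}+g(\hat y)\frac{\zeta'(|y|)}{|y|^{d-1}}\hat y .
\]
The last term is bounded. Consequently $\Div R_2=\mathbf f+\mathbf f'$, where $\|\mathbf f'\|_\infty\le C_h\delta/\tau$ with $C_h$ independent of $\delta$. We have arrived at
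\[
\partial_tm_*+\Div(P_*+R_1+R_2)=\mathbf f' .
\]
Testing with $\kk\in\cR$ and using Step 2 shows that $\mathbf f'\perp\cR$.

\medskip\noindent\emph{Step 4: conclusion.}
For $t\ge t_0$ define
\[
V^1=(1-\ep)\big(V_*+(0,0,R_1+R_2-\cT\mathbf f')\big)+\ep\bar V+((\mu_j),0,0),\qquad\mu_j=\frac{1-\ep}{|\Omega|}\int_{\Omega\setminus\Omega_h}\rho_j' .
\]
Here $\mu_j=O(h)$. The map $V^1$ solves the first two equations of \eqref{lin} without sources. It has the same momenta as $V$, and the same mass of each species.

Let $\tau\to0$, choosing $\delta$ so small that $C_h\delta/\tau\to0$. Then the following hold.
\begin{itemize}
\item Since $V_*+(0,0,R_1+R_2)\in\overline\cO$, the map $V^1$ is eventually a mixture with margin at least $\frac\ep2\dist(\bar V,\cO^c)$.
\item $\cE(V^1)\le(1-\ep)\cE(V')+\ep\cE(\bar V)+o(1)$. Indeed, $h/\tau\to0$, and the constants $\mu_j$ change the bounded quantity $\|Z\|_{L^\gamma}$ by $O(h)$.
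\item On $[t_0,2t_0]$ we have $V_*=\omega*(\mathbf 1_{\Omega_h}V')$. So there the densities and the momentum of $V^1$ converge to those of $V$ in $L^{2d}$, uniformly in time.
\end{itemize}
Glue $V$ to $V^1$ by Lemma \ref{glue}, with a fixed $\chi$ that passes from $0$ to $1$ inside $(t_0,2t_0)$. All $\bar\rho_j$ vanish, so the result is inert. For small $\tau$ it is a mixture, and its energy is less than $E^*$ by \eqref{budget}.
\end{proof}

\section{Proofs of the theorems}

\subsection{Starting near a given state}

Suppose the levels have spacing less than $\ep$, and let $\Sigma\subset(s_1,s_J)$ be a compact interval. There are smooth functions $\alpha_j>0$ on $\Sigma$ with
\begin{equation}\label{alpha}
\sum\alpha_j(s)=1,\qquad\sum\theta_j\alpha_j(s)=\theta(s),\qquad\sum|s_j-s|\,\alpha_j(s)<\ep .
\end{equation}
Indeed, at a single $s$, mix a small multiple of the uniform distribution with a suitable distribution on two adjacent levels. Adjusting $\alpha_1$ and $\alpha_J$ extends this choice to nearby $s$, and a partition of unity extends it to $\Sigma$. The same argument allows the second condition to be replaced by $\sum s_j\alpha_j(s)=s$.

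Call a state \emph{regular} if it is smooth and, near $\partial\Omega$, equals a constant state with $u=0$. By cutting off and mollifying, every state is a bounded limit of regular states.

\begin{lemma}\label{launch}
Let $A$ be regular and $E^*>\cE(A)$. Assume that the levels have spacing less than $\ep$ and that $(s_1,s_J)$ contains the range of $s^A$. There is an inert mixture $V^A$ on $\R$ with the mass and momenta of $A$, such that
\[
\cE(V^A)<E^*,\qquad\Big|\sum_js_j\int\rho_j-\cS(A)\Big|\le\ep\cM(A).
\]
Moreover, let $V$ be a mixture with $\cE(V)\le E^*$ that agrees with $V^A$ to first order in time at $t=0$. Apply Lemma \ref{energy} to $V$, with $F^*(0)$ equal to the energy flux of $A$. With $\eta^*=2(E^*-\cE(A))/(d|\Omega|)$, the resulting subsolution satisfies $Z(w(0))=\rho^A\theta(s^A)$ and
\begin{equation}\label{close}
\Gamma(w(0)|A)\le d|\Omega|\eta^*+\ep\cM(A),\qquad\beta(w(0))=(d+3)|u^A|+2\sqrt{d\eta^*/\rho^A}.
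\end{equation}
\end{lemma}

\begin{proof}
If $\Omega$ is a bounded domain, extend $A$ to $\R^d$ by its constant boundary value. The Euler system is symmetrisable hyperbolic away from vacuum. Local existence and finite propagation speed \cite{Maj} give a smooth solution $(\rho,u,s)$ for $|t|\le3t_0$ with datum $A$, which keeps the constant value near $\partial\Omega$. Its entropy is transported by $u$. Hence, for $\eta>0$,
\[
\rho_j=\rho\,\alpha_j(s),\qquad m_j=\rho_ju,\qquad P=\rho u\otimes u+(p+\eta)\Id
\]
is an inert mixture. It has $Z^\gamma=p$, $R=\eta\Id$ and energy $\cE(A)+\frac d2\eta|\Omega|$. Take $\eta<\eta^*$ and apply Proposition \ref{ext} to obtain $V^A$.

At $t=0$, Lemma \ref{energy} replaces $\eta$ by $\eta^*$. At that time $\partial_tE$ equals the time derivative of the energy density of the smooth solution, so $F(0)=F^*(0)$. The definition of $K$ gives $K=-(1+\frac d2)\eta^*u^A$. Now \eqref{close} follows from \eqref{alpha}.
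\end{proof}

We use this lemma as follows. Suppose that $A_n'\to A$ boundedly, with $A_n'$ regular. Suppose also that $E_n^*-\cE(A_n')\to0$, that $\ep_n\to0$, and that all levels lie in a fixed bounded interval. Let $w_n$ be smooth subsolutions obtained as in Lemma \ref{launch}. Let $U_n$ be a sufficiently late member of the sequence that Corollary \ref{real} associates with $w_n$. Then
\begin{equation}\label{conv}
U_n(0)\to A\quad\text{boundedly}.
\end{equation}
Indeed, at $t=0$ the entropies are uniformly bounded, and so are the velocities, by \eqref{close}. The functions $\rho\theta(s)$ are uniformly close to those of $A_n'$, so the densities are uniformly bounded above and away from zero. Convergence then follows from \eqref{Gam} and \eqref{close}.

\subsection{Proof of Theorem \ref{T1}}

Choose $A_n'$, $E_n^*$ and the levels as above, and fix $n$. For $t\ge0$, modify $V^{A_n'}$ by adding $\nu(t)=\nu_0e^{-1/t}$ to $\rho_J$ and subtracting it from $\rho_1$. For small $\nu_0>0$ this is a mixture with energy less than $E_n^*$. Its only nonzero sources are $r_J=-r_1=\nu'$. It agrees with $V^{A_n'}$ to infinite order at $t=0$.

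Apply Lemma \ref{launch} and Corollary \ref{real}, taking $b=\nu'/(2\sum|c_j|)$ in Proposition \ref{CI}(b). We obtain a family $U^\lambda$ satisfying (i) and (ii). Let $A_n$ be its common initial datum. By \eqref{conv}, $A_n\to A$ boundedly.

For nondecreasing $\Xi$, the right side of \eqref{prod} equals
\[
\nu'\big(\Xi(s_J)-\Xi(s_1)\big)+\lambda\,\partial_t\phi\sum_jc_j\big(\Xi(s_j)-\Xi(s_1)\big)\ \ge\ \tfrac12\nu'\big(\Xi(s_J)-\Xi(s_1)\big).
\]
This gives \eqref{entropy}, property (iv), and the strict growth of the total entropy in $t$. Finally,
\[
\cS(U^\lambda(t))=\cS(A_n)+|\Omega|(s_J-s_1)\nu(t)+\lambda\int_\Omega\phi(t)
\]
is strictly increasing in $\lambda$ for every $t>0$.\qed

\subsection{Proof of Theorem \ref{T2}}

Continuous admissible solutions conserve $\cM$, $\cJ$ and $\cE$, and do not decrease $\cS$. These functionals are continuous under bounded convergence. So (b) implies (a).

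Assume (a), and choose regular states $A_n'\to A$ and $B_n'\to B$ boundedly. Modify $B_n'$ in three steps:
\begin{itemize}
\item multiply its density by a constant, so that $\cM(B'_n)=\cM(A'_n)$;
\item add to its momentum a combination of fixed $C_c^\infty$ fields dual to a basis of $\cR$, so that $\cJ(B'_n)=\cJ(A'_n)$;
\item add a constant to its entropy, so that $\cS(B_n')>\cS(A_n')$.
\end{itemize}
By (a), these changes can be taken to tend to zero uniformly.

Put $E_n^*=\max\{\cE(A_n'),\cE(B_n')\}+1/n$. Use common levels for both states, with $\ep_n\to0$ and $2\ep_n\cM(A_n')<\cS(B_n')-\cS(A'_n)$. Glue
\[
V^0(t)=V^{A_n'}(t)\qquad\text{to}\qquad V^1(t)=V^{B_n'}(t-T)
\]
using $\chi(t)=\chi_0(t/T)$, where $\chi_0$ increases from $0$ to $1$ within $[\frac13,\frac23]$.

Both mixtures are bounded on the whole time axis, with positive margins and energies less than $E_n^*$. The corrections in Lemma \ref{glue} are therefore $O(1/T)$. For every sufficiently large $T$ we obtain a mixture with energy less than $E_n^*$. By Lemma \ref{launch} and the choice of $\ep_n$, its entropy production is
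\[
\sum s_jr_j=\chi'\sum s_j\bar\rho_j\ge0 .
\]
Apply Lemma \ref{energy}, with $F^*(0)$ and $F^*(T)$ equal to the energy fluxes of $A_n'$ and $B'_n$. Then apply Corollary \ref{real}. The argument for \eqref{conv} works both at time $0$ and at time $T$, and (b) follows.\qed

\subsection{Proof of Theorem \ref{T3}}

Choose $A_n'$, $E_n^*$ and the levels as for \eqref{conv}. In a bounded domain arrange $\cJ(A_n')=0$, as in the preceding proof. Fix $n$. Let $\hat\rho_j$ be the mean densities of $V^{A_n'}$, and put $\hat\rho=\sum\hat\rho_j$ and $\hat Z=\sum\theta_j\hat\rho_j$. On the torus let $\hat u$ be the total momentum divided by the total mass. In a bounded domain let $\hat u=0$. By Jensen's inequality, the constant mixture
\[
\hat V=\big((\hat\rho_j),(\hat\rho_j\hat u),\hat\rho\,\hat u\otimes\hat u+(\hat Z^\gamma+\eta)\Id\big)
\]
has energy less than $E_n^*$ for small $\eta>0$.

Glue $V^{A_n'}$ to $\hat V$ as in the preceding proof, with $T\ge3$ large. The result is inert. Apply Lemma \ref{launch}, with $F^*$ supported near $t=0$. This gives a smooth subsolution $w$ that is constant for $t\ge2T/3$.

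The last assertion of Lemma \ref{quant} and Proposition \ref{CI}(c) now give a continuous discrete admissible solution on $[0,T)$. Its initial value satisfies \eqref{conv}, by the same argument as before. Its terminal densities of mass, momentum, energy and entropy, in the sense of \eqref{weak}, are the constants
\[
\hat\rho,\qquad\hat\rho\hat u,\qquad E_n^*/|\Omega|,\qquad\sum s_j\hat\rho_j .
\]
For $t\ge T$ continue by the constant state $(\hat\rho,\hat u,\hat s)$, where
\[
\tfrac12\hat\rho|\hat u|^2+c_v(\hat\rho\,\theta(\hat s))^\gamma=E_n^*/|\Omega| .
\]
Such an $\hat s$ exists, and $\hat\rho\,\theta(\hat s)>\hat Z$, because $\cE(\hat V)<E_n^*$ and $\theta(s)\to\infty$ as $s\to\infty$. Convexity of $\theta$ gives $\hat Z\ge\hat\rho\,\theta(\sum s_j\hat\rho_j/\hat\rho)$. Hence $\hat\rho\hat s>\sum s_j\hat\rho_j$. The conserved densities match at $T$ and the entropy jumps upward, so the continued solution is admissible.\qed

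\subsection{Proof of Theorem \ref{T4}}

Take levels of spacing less than $\ep$ in a fixed bounded interval, with the range of $s$ compactly contained in $(s_1,s_J)$. Use the variant of \eqref{alpha} with $\sum s_j\alpha_j(s)=s$. From $U=(\rho,u,s)$ define $V$ by
\[
\rho_j=\rho\,\alpha_j(s),\qquad m_j=\rho_ju,\qquad P=\rho u\otimes u+(p+\sqrt\ep)\Id .
\]
Then $Z=\rho\theta(s)+O(\ep)$. For small $\ep$, the map $V$ therefore takes values in a compact convex subset of $\cO$. If $\cE_0$ is the total energy of $U$, then $|\int E(V(t))-\cE_0|\le C\sqrt\ep$ for a.e.\ $t$.

Mollify $V$ in space and forward in time, and define $r_j$ by the first equation of \eqref{lin}. This gives a mixture on $[0,T]$. The mass equation and the entropy inequality for $U$ give $\sum r_j=0$ and $\sum s_jr_j\ge0$. Apply Lemma \ref{energy} with $E^*=\cE_0+C\sqrt\ep$ and $F^*=0$.

The mollifications converge to $V$ in $L^1$ and are uniformly bounded. For a small enough mollification scale we thus have
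\[
\int_0^T\Gamma(w(t)|U(t))\,dt\le C'\sqrt\ep .
\]
By Corollary \ref{real} and dominated convergence, there is a continuous discrete admissible solution $U_\ep$ with $\int_0^T\Gamma(W(U_\ep)|U)\,dt\le2C'\sqrt\ep$. Its entropy is bounded, and its density is bounded above and away from zero, uniformly in $\ep$. By \eqref{Gam}, $U_\ep\to U$ in $L^2$.\qed

\subsection{Proof of Theorem \ref{T5}}

By approximation, assume that $\rho^A$ and $s^A$ are constant on the intersection of $\Omega$ with each open cube of a grid. Take $\alpha_j$ as in \eqref{alpha}, $\nu(t)=\nu_0e^{-1/t}$, and a constant $\Lambda>\max(\rho^A\theta(s^A))^\gamma$. Set
\[
\rho_j=\rho^A\alpha_j(s^A)+c_j\nu(t),\qquad m_j=0,\qquad P=\Lambda\Id,\qquad F=0 .
\]
By \eqref{cc}, $Z=\rho^A\theta(s^A)$ and $E$ are independent of time. For small $\nu_0$ this is a step subsolution with sources $c_j\nu'$.

Apply Proposition \ref{CI}(a),(b) with $b=\nu'/2$. The resulting solutions have entropy production $\nu'+\lambda\partial_t\phi\ge\nu'/2$, and (i)--(iii) follow as in the proof of Theorem \ref{T1}. Their common datum satisfies $\rho\theta(s)=\rho^A\theta(s^A)$.

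The finite set of values in Proposition \ref{CI} does not depend on the $H^{-1}$ error. As that error tends to zero, $W(U(0))$ therefore converges weakly in $L^2$ to $w(0)$. So we can achieve $\int\rho|s-s^A|\le2\ep\cM(A)$ at $t=0$. Letting $\ep\to0$, with the levels in a fixed bounded interval, gives bounded convergence of the density and the entropy.\qed

\end{document}
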